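\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Exact distribution of rare multiple collisions in the bouncing ball model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A slow particle in the bouncing ball model can hit the moving wall many times before returning to the fixed wall. We obtain the distribution of these events exactly. For every $n\ge2$ and every wall amplitude, the invariant measure of the events with $n$ collisions is a second difference of the actions of three grazing orbits. We prove that it decays as $n^{-4}$ and determine the prefactor and the first correction. The numbers of rebounds to the right and to the left differ by at most two, which rules out a binomial law. Below the first invariant spanning curve, the probability of the events is of the order of the control parameter. As this parameter tends to zero, the histogram of a single typical low energy orbit converges to the exact distribution. No ergodic hypothesis is needed.
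\end{abstract}

\end{frontmatter}

\section{Introduction}

Rare events in a nonlinear system come from small regions of its phase space. Simulations reach these regions so seldom that the tail of a distribution is usually known only through a fitted exponent. In a conservative system one can instead try to identify the regions and compute their areas. If chaos coexists with stability islands, one must then also show that an individual orbit samples them in proportion to those areas.

We carry out both steps for the bouncing ball, or Fermi--Ulam, model. It grew out of Fermi's mechanism for the acceleration of cosmic rays \cite{Fermi} and consists of a particle moving between a fixed wall and an oscillating one. Its mixed phase space \cite{LL} and the scaling of its chaotic sea \cite{LMS} have been studied extensively. At low energy the particle can hit the moving wall several times in a row. Such collisions also arise in the model with randomized phases \cite{KDC} and in the ergodic theory of walls with a velocity jump \cite{DD}.

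The closest earlier work is that of Leonel and Oliveira \cite{LO}. They split a series of $N$ impacts into $n_1$ rebounds to the right and $n_2$ rebounds to the left, and proposed a binomial law for the split. From long simulated orbits they fitted power laws to the distributions of $n_1$ and $n_2$, with exponents $-3.98(3)$ and $-3.99(5)$. They also observed that the histograms collapse after division by the wall amplitude $\epsilon$. We know of no derivation of these observations. The order $n^{-4}$ is familiar for orbits sliding along a circular arc of a static billiard \cite{CZ}. There the motion along the arc is integrable, whereas here the acceleration of the wall varies and vanishes at both ends of a long series.

We find the measure $m_n$ of the series with $N=n$ for every $n\ge2$, together with the joint law of $n_1$ and $n_2$. We then prove that
\[
m_n=\frac{\pi^{3/2}\,\Gamma(5/6)^3}{4\,\Gamma(4/3)^3}\,
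\frac{1+O(n^{-2})}{(n+2c)^4},
\]
where $c$ is given by an explicit recursion. The proofs adapt several known ideas: Markarian's focusing inequality for billiards \cite{Mar}, the relation between flux and action \cite{MMP}, Lazutkin's coordinate \cite{Laz}, and the method of standard pairs \cite{CD}.

Section \ref{s2} introduces the model and its grazing orbits. The exact distribution is derived in Section \ref{s3} and its decay in Section \ref{s4}. Section \ref{s5} treats the control parameter and single orbits, and Section \ref{s6} concludes.

\section{The model and some properties of its orbits}
\label{s2}

In the dimensionless variables of Ref.~\cite{LO}, the walls are at $x=\epsilon\cos\phi$ and $x=1$, with $0<\epsilon<1$, and the particle has velocity $V$. We put $y=x/\epsilon$, $v=V/\epsilon$ and $t=\phi-\pi$. The moving wall is then $y=-\cos t$ and the collision zone is $y\le1$. A contact at time $t$ changes the velocity from $\sin t-w$ to $\sin t+w$, where $w\ge0$ is the relative speed. The contact is a \emph{collision} if $w>0$ and is \emph{grazing} if $w=0$.

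A \emph{visit} is the part of a trajectory between an entry into the zone and the next exit. Since the wall reaches $y=1$ at $t=\pm\pi$, we may place each visit in $[-\pi,\pi]$. If the particle enters at time $s$ with velocity $-u$ and leaves at time $\bar s$ with velocity $\bar u$, the next entry is
\begin{equation}
T_\epsilon(s,u)=\big(\bar s+\Lambda/\bar u \bmod 2\pi,\ \bar u\big),
\qquad \Lambda=2/\epsilon-2 .
\label{map}
\end{equation}
The visit itself does not depend on $\epsilon$. We write $N$ for its number of collisions, including the first. Of these, $n_1$ have positive and $n_2$ have negative outgoing velocity.

The motion preserves $dy\,dv$. The flux of this area is
\[
d\mu=u\,du\,ds\ \text{ on entries},\qquad d\mu=w\,dw\,dt\ \text{ on collisions}.
\]
It is preserved by $T_\epsilon$, by the passage from one collision to the next, and by the time reversal $t\to-t$. Visits with a grazing contact form a null set. We want to compute $m_n=\mu(N=n)$.

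A \emph{flight} is the free motion between consecutive contacts $a<b$ of a visit. We use three elementary facts.
\begin{enumerate}
\item[(i)] The velocity $v=(\cos a-\cos b)/(b-a)$ of a flight is the mean of $\sin t$ on $[a,b]$. It has the sign of $a+b$.
\item[(ii)] The wall is convex for $|t|<\pi/2$ and concave elsewhere. Hence $a<\pi/2$ and $b>-\pi/2$. A grazing launch needs $a<-\pi/2$, and a grazing landing needs $b>\pi/2$. So a contact between two flights has $|t|<\pi/2$ and $w>0$.
\item[(iii)] If $N\ge2$, then $u,\bar u\le3$ by (i). If $N=1$, then $\bar u=u+2\sin t$. In all cases $|\bar u-u|\le3$.
\end{enumerate}
By Taylor's formula, the flight from $t$ to $t+\tau$ is launched with relative speed
\begin{equation}
\Phi(t,\tau)=\tau\int_0^1(1-r)\cos(t+r\tau)\,dr,
\label{Phi}
\end{equation}
and the flight from $t-\tau$ to $t$ lands with relative speed $-\Phi(t,-\tau)$.

\begin{lemma}\label{focus}
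If a collision $(t,w)$ lies between flights of durations $\tau_-$ and $\tau_+$, then
\[
\frac{\cos t}{w}>\frac1{\tau_-}+\frac1{\tau_+}.
\]
\end{lemma}

\begin{proof}
By time reversal assume $0\le t<\pi/2$. For $\tau>0$ put $\alpha(\tau)=(1-\cos\tau)/\tau^2<1/2$ and $\beta(\tau)=(\tau-\sin\tau)/\tau^2>0$. By Eq.~(\ref{Phi}), $\tau_\pm$ is the smallest positive root of
\[
w=\tau\,[\alpha(\tau)\cos t\mp\beta(\tau)\sin t].
\]
Therefore $\tau_-\le\tau_+\le\pi$. On $(0,\pi]$ the function $\beta$ increases, because
$\tau^3\beta'=4\cos\frac\tau2\,(\sin\frac\tau2-\frac\tau2\cos\frac\tau2)\ge0$. Thus
\[
\frac w{\tau_-}+\frac w{\tau_+}
=[\alpha(\tau_-)+\alpha(\tau_+)]\cos t-[\beta(\tau_+)-\beta(\tau_-)]\sin t<\cos t .\qedhere
\]
\end{proof}

We apply this to two families of launches $(t_0,w_0)$:
\begin{enumerate}
\item[(A)] $t_0\in(-\pi,\pi)$ is fixed and $w_0=\lambda>0$;
\item[(B)] $t_0=-\pi/2-\lambda$ and $w_0=0$, with $0<\lambda\le\pi/2$.
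\end{enumerate}
Let $(t_i,w_i)$ be the later contacts, and let $v_i$ and $\tau_i$ be the velocity and duration of the flight ending at $t_i$.

\begin{lemma}\label{mono}
For each family and each $k\ge1$ there is $\lambda_k\ge0$ with these properties.
The launch is followed by at least $k$ collisions exactly when $0<\lambda<\lambda_k$, and on this interval $t_k$ and $v_k$ have positive derivatives.
The contact $t_k$ exists and is grazing exactly when $\lambda=\lambda_k>0$.
In family (B), $\lambda_k>0$ and $t_k\to-\pi/2$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Primes denote derivatives in $\lambda$. Suppose that $k$ flights exist. Let $y_i(t)=-\cos t_{i-1}+v_i(t-t_{i-1})$ be the $i$th ray. Put $\eta_i=\partial_\lambda y_i(t)|_{t=t_i}$ and $\eta_0=w_0t_0'=0$. At a collision, $\eta_i=w_it_i'$. Differentiating the ray gives $\tau_iv_i'=\eta_{i-1}+\eta_i$. The reflection law $v_i+v_{i+1}=2\sin t_i$ then gives, for $1\le i<k$,
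\[
\frac{\eta_{i+1}-\eta_i}{\tau_{i+1}}-\frac{\eta_i-\eta_{i-1}}{\tau_i}
=2\left(\frac{\cos t_i}{w_i}-\frac1{\tau_i}-\frac1{\tau_{i+1}}\right)\eta_i .
\]
In both families $v_1'>0$. Lemma \ref{focus} therefore yields $0<\eta_1<\dots<\eta_k$, even if the last contact is grazing. This proves the claim about derivatives.

We construct $\lambda_k$ by induction. In (A) we start with $\lambda_0=\infty$. In (B) we start with $\lambda_1=\pi/2$: smaller $\lambda$ gives $v_1<0$ and hence a collision, while $\lambda=\pi/2$ gives the horizontal flight from $-\pi$ to $\pi$.

For $0<\lambda<\lambda_{k-1}$, the ray $y_k$ either collides with the wall, grazes it, or misses it on $(t_{k-1},\pi]$. Colliding and missing are open conditions. A grazing ray touches the wall only at $t_k$ in this interval and never passes below it. Since $\eta_k>0$, the ray collides for slightly smaller $\lambda$ and misses for slightly larger $\lambda$. Hence there is at most one grazing parameter, with collisions below it and misses above it.

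The ray does miss for $\lambda$ close to $\lambda_{k-1}$. For $k=1$ in (A) this holds once $\lambda>2$. For $k\ge2$, the time $t_{k-1}$ approaches that of a grazing landing, so it exceeds $\pi/2$. Thus either there is a grazing parameter $\lambda_k$, or no ray collides and we put $\lambda_k=0$.

Finally, the tangent to the wall at $-\pi/2$ lies strictly below the wall on $(-\pi/2,\pi]$. A launch with $(t,w)$ close to $(-\pi/2,0)$ is therefore followed by a collision close to $(-\pi/2,0)$. Iterating this gives the last claim.
\end{proof}

Family (B) shows that for each $k\ge1$ there is \emph{exactly one} orbit with $k$ flights whose first and last contacts are both grazing. We call it $O_k$. By uniqueness it is symmetric under $t\to-t$. Define the action of a flight as
\[
S(a,b)=\frac12\int_a^b(\sin t-v)^2\,dt,
\]
and let $W_k$ be the sum of the actions of the flights of $O_k$. For example, $O_1$ has contacts $\pm\pi$, and $O_2$ has contacts $0$ and $\pm a$, where $a\in(\pi/2,\pi)$ solves $\tan(a/2)=a$. This gives
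\[
W_1=\frac\pi2,\qquad W_2=\frac a2-\frac{a(1+3a^2)}{(1+a^2)^2}\approx0.191 .
\]

\section{Exact distribution of the multiple collisions}
\label{s3}

The numbers $W_k$ determine the whole distribution.

\begin{theorem}\label{exact}
For every $n\ge2$,
\begin{equation}
m_n=W_{n-1}-2W_n+W_{n+1},
\label{mn}
\end{equation}
and $\mu(N\ge2)=W_1-W_2$. Almost every visit with $N$ odd has $n_1-n_2=1$. For $N$ even, $n_1-n_2$ is almost always $0$ or $2$, and each value carries half of $m_N$. In particular, for $k\ge1$,
\begin{equation}
\mu(n_2=k)=\mu(n_1=k+1)=\tfrac12m_{2k}+m_{2k+1}+\tfrac12m_{2k+2}.
\label{marg}
\end{equation}
\end{theorem}

\begin{proof}
In family (B), the point $(t_k,w_k)$ traces a graph $w=\omega_k(t)$ over the interval from $-\pi/2$ to the last contact of $O_k$. Put $\omega_k=0$ elsewhere. Call the earlier collisions in the same series the \emph{predecessors} of a collision. By Lemma \ref{mono} for family (A), reversed in time, the collisions with at least $k$ predecessors form the set
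\begin{equation}
D_k=\{(t,w):0<w<\omega_k(t)\}.
\label{Dk}
\end{equation}

Since $v$ is the mean of $\sin t$, the action is stationary with respect to $v$. Hence $\partial_aS=-\frac12(v-\sin a)^2$ and $\partial_bS=\frac12(\sin b-v)^2$. In the derivative of the total action along family (B), the interior terms cancel and $w_0=0$. Only $\frac12w_k^2t_k'$ remains. The total action tends to zero with $\lambda$, so
\begin{equation}
\int_{-\pi/2}^{t_k}\tfrac12\,\omega_k(t)^2\,dt=\sum_{i=1}^kS(t_{i-1},t_i).
\label{action}
\end{equation}
Letting $\lambda\to\lambda_k$ gives $\mu(D_k)=W_k$.

The set of collisions with infinitely many predecessors thus has finite measure. The map to the previous collision sends it into itself, preserves $\mu$ and strictly decreases $t$. By Poincar\'e recurrence this set is null, and so is its time reversal. Thus almost every series is finite. A visit contains $(N-k)_+=\max(N-k,0)$ points of $D_k$, so
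\begin{equation}
\int(N-k)_+\,d\mu=W_k\qquad(k\ge1).
\label{moment}
\end{equation}
First and second differences in $k$ give $\mu(N\ge2)$ and Eq.~(\ref{mn}).

For the joint law, let $\nu_-=n_2$ and $\nu_+=n_1-1$. These count the flights of negative and of positive velocity, and time reversal exchanges them. Fix $j\ge0$. The velocity increases at each collision, so $(\nu_--j)_+$ counts the points of the visit in $D_{j+1}$ with negative incoming velocity. Therefore
\[
\int(\nu_--j)_+\,d\mu=\mu\{(t,w):\max(0,\sin t)<w<\omega_{j+1}(t)\}.
\]
By Lemma \ref{mono}, $v_{j+1}=\sin t-\omega_{j+1}(t)$ increases strictly along the graph. It vanishes at the end $t^*$ of the middle flight of $O_{2j+1}$, because by symmetry that flight runs horizontally from $-t^*$ to $t^*$. The measure above is thus
\[
\int_{-\pi/2}^{t^*}\tfrac12\,\omega_{j+1}^2\,dt-\int_0^{t^*}\tfrac12\sin^2t\,dt .
\]
By Eq.~(\ref{action}), this is the action of the first $j+1$ flights of $O_{2j+1}$ minus half the action of the middle flight. It equals $W_{2j+1}/2$.

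Together with Eq.~(\ref{moment}), this shows that both sides of the inequality
\[
(\nu_--j)_++(\nu_+-j)_+\ \ge\ (\nu_-+\nu_+-2j)_+=(N-2j-1)_+
\]
have integral $W_{2j+1}$. Equality therefore holds almost everywhere, for all $j$. The inequality is strict if $j$ lies strictly between $\nu_-$ and $\nu_+$, so $|\nu_+-\nu_-|\le1$. Parity and time reversal give the remaining statements.
\end{proof}

The binomial law proposed in Ref.~\cite{LO} would make $n_1-n_2$ fluctuate on the scale $\sqrt N$. Theorem \ref{exact} shows that this difference is bounded.

\section{Power law for the multiple collisions}
\label{s4}

A long series begins and ends near the inflection points of the wall, where the wall is approximately cubic. The same local model appears in the study of chattering \cite{BD,Chi}. It leads to the sequence
\begin{equation}
\xi_0=-1,\quad\xi_1=2,\quad
\xi_{k+1}^2+\xi_k\xi_{k+1}+\xi_k\xi_{k-1}+\xi_{k-1}^2=4\xi_k^2,
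\label{xi}
\end{equation}
in which the larger root is taken. We set
\[
\rho_k^0=\frac1{1-(\xi_{k-1}/\xi_k)^{5/3}}\quad(k\ge2),\qquad
c=\lim_{k\to\infty}(\rho_k^0-k).
\]
The limit is shown to exist below. The first terms are about $-0.192$, $-0.200$ and $-0.203$, but the value of $c$ plays no role in the proof. We also set
\[
L=\int_0^\pi\sin^{2/3}\theta\,d\theta=\frac{\sqrt\pi\,\Gamma(5/6)}{\Gamma(4/3)}\approx2.24 .
\]

\begin{theorem}\label{tail}
As $n\to\infty$ and $k\to\infty$,
\begin{gather}
m_n=\frac{L^3}{4}\,\frac{1+O(n^{-2})}{(n+2c)^4},\label{law}\\
\mu(n_2=k)=\mu(n_1=k+1)=\frac{L^3}{32}\,\frac{1+O(k^{-2})}{(k+c+\frac12)^4}.\label{law2}
\end{gather}
\end{theorem}

The proof needs two lemmas. Put $\theta=t+\pi/2$ and use the Lazutkin coordinate $z(\theta)=\int_0^\theta\sin^{2/3}r\,dr$. For consecutive collisions with $0<\theta_{k-1}<\theta_k<\pi$, write $z_k=z(\theta_k)$ and
\[
\rho_k=\frac{z_k}{z_k-z_{k-1}} .
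\]

\begin{lemma}\label{normal}
There are $\rho_*>2$ and a function $F$, analytic on $[0,4]\times[0,1/\rho_*]$, such that a collision with $\theta_k\le2$ and $\rho_k\ge\rho_*$ is followed by another one, with
\begin{equation}
\rho_{k+1}=\rho_k+1+\rho_k^{-2}F(\theta_k^2,1/\rho_k),\qquad
z_{k+1}=\frac{\rho_{k+1}}{\rho_{k+1}-1}\,z_k .
\label{rec}
\end{equation}
\end{lemma}

\begin{proof}
Define $q$ by $z(\theta+\tau)=(1+q)z(\theta)$. For $\theta<\pi$, the ratio $z/\theta^{5/3}$ is a positive analytic function of $\theta^2$. Hence $\tau/\theta$ is analytic in $(\theta^2,q)$ for $0\le\theta\le2$ and small $|q|$. By Eq.~(\ref{Phi}), so is $\Phi/\theta^2$, and therefore so is
\[
\psi(\theta^2,q)=\frac{2\Phi}{z\sin^{1/3}\theta}.
\]
For $\theta>0$, both $zq$ and $2\Phi/\sin^{1/3}\theta$ have the expansion
\[
\tau\sin^{2/3}\theta+\tfrac13\tau^2\cos\theta\,\sin^{-1/3}\theta+O(\tau^3).
\]
Thus $\psi=q+\psi_3(\theta^2)q^3+O(q^4)$. By analyticity this holds uniformly down to $\theta=0$.

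Let $q_-=1/\rho_k$ and $q_+=z_{k+1}/z_k-1$. The reflection law reads $\psi(\theta_k^2,q_+)=-\psi(\theta_k^2,-q_-)$. The two sides have the same Taylor coefficients through third order, so the implicit function theorem gives an analytic solution $q_+=q_-+O(q_-^4)$. For small $q_-$ it describes a chord of the convex part of the wall, which is a true flight. Now $\rho_{k+1}=1+1/q_+$ gives Eq.~(\ref{rec}).
\end{proof}

Let $R_k(z)$ be the value of $\rho$ on the graph $w=\omega_k(t)$.

\begin{lemma}\label{curves}
For large $k$, uniformly in $0<z\le z(2)$,
\[
R_k=k+c+O(k^{-1}),\qquad z\,\frac{dR_k}{dz}=O(k^{-1}),\qquad R_{k+1}-R_k=1+O(k^{-2}).
\]
\end{lemma}

\begin{proof}
We follow family (B), for which $\theta_0=-\lambda$. If $\theta=\lambda\xi$ and $\tau=\lambda d$, then $\Phi/\lambda^2$ is analytic in $(\lambda^2,\xi,d)$ and equals $\xi d/2+d^2/6$ at $\lambda=0$. In this limit the steps $d_k=\xi_k-\xi_{k-1}$ satisfy $d_1=3$ and
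\[
3\xi_kd_{k+1}+d_{k+1}^2=3\xi_kd_k-d_k^2,
\]
which is Eq.~(\ref{xi}). By induction $0<d_k<3\xi_k$, and the positive root $d_{k+1}$ is simple and smaller than $d_k$. So for fixed $k$, the ratio $\theta_k/\lambda$ is analytic in $\lambda^2$ near $0$, with value $\xi_k$ there. Also $\xi_k\ge(k-1)d_k$, so $\rho_k^0\to\infty$. For large $k$, the numbers $\rho_k^0$ therefore obey Eq.~(\ref{rec}) with $\theta_k=0$. Summing it shows that $c$ exists and that $\rho_k^0=k+c+O(1/k)$.

Enlarge $\rho_*$ so that $\rho_*^{-2}|F|\le1/2$, and fix $k_0$ with $\rho^0_{k_0}>\rho_*$. Let $\lambda\le\lambda_*$, with $\lambda_*$ small. The following estimates are uniform in $\lambda$ and in all $k\ge k_0$ with $\theta_k\le2$. By Eq.~(\ref{rec}), $\rho_k$ grows by at least $1/2$ per step, so the sums of $\rho_k^{-2}$ are bounded. It follows that
\begin{equation}
\rho_k=k+O(1),\qquad z_k\asymp k\lambda^{5/3},\qquad\theta_k^2\asymp k^{6/5}\lambda^2,
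\label{rough}
\end{equation}
where $\asymp$ means that the ratio lies between positive constants. In particular $\lambda^2k^{6/5}=O(1)$.

Put $r_k=\lambda\,d\rho_k/d\lambda$ and $p_k=d\log z_k/d\log\lambda$. Initially $r_{k_0}=O(\lambda^2)$ and $p_{k_0}=5/3+O(\lambda^2)$. Differentiating Eq.~(\ref{rec}) and using Eq.~(\ref{rough}) gives
\[
r_{k+1}=[1+O(k^{-3})]\,r_k+O(\lambda^2k^{-4/5}|p_k|),\qquad
p_{k+1}=p_k-\frac{r_{k+1}}{\rho_{k+1}(\rho_{k+1}-1)} .
\]
If $1\le p_i\le2$ for $k_0\le i\le k$, the first relation gives $r_{k+1}=O(\lambda^2k^{1/5})$. The second then gives $p_{k+1}=5/3+O(\lambda^2)$, since $\sum k^{-9/5}$ converges. For small $\lambda_*$ the induction closes. Hence $z\,dR_k/dz=r_k/p_k=O(1/k)$.

Since $\theta_k$ increases with $\lambda$, the bound on $r_k$ holds for all smaller parameters too. Integrating it gives $\rho_k-\rho_k^0=O(\lambda^2k^{1/5})=O(1/k)$. By Eq.~(\ref{rough}), $\theta_k(\lambda_*)\le2$ is possible only for bounded $k$. So for large $k$ the parameters $\lambda\le\lambda_*$ cover the whole range $0<\theta_k\le2$. This proves the first two estimates.

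For the third, Eq.~(\ref{rec}) gives $R_{k+1}(z_{k+1})=R_k(z_k)+1+O(k^{-2})$. Since $\log(z_{k+1}/z_k)=O(1/k)$, the second estimate gives $R_k(z_k)=R_k(z_{k+1})+O(k^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
At a fixed collision time, increasing $w$ moves the previous collision backwards, by Lemma \ref{mono}, and so decreases $\rho$. By Eq.~(\ref{Dk}), for large $k$ a collision with $\theta\le2$ has at least $k$ predecessors exactly when $\rho>R_k(z)$.

Write $n=j+k$ with $j=\lfloor n/2\rfloor$. We label a visit with collisions $t_1<\dots<t_n$ by its flight $(t_j,t_{j+1})$, and first locate this flight. By Theorem \ref{exact}, the visit has $j-1$ or $j$ flights of negative velocity. Fact (i) then gives $t_{j-1}<0<t_{j+2}$. The collision $t_{j-1}$ has $j-2$ predecessors, so $\rho>n/3$ there. Three steps of Eq.~(\ref{rec}) give $z_{j+2}/z_{j-1}=1+O(1/n)$. Hence $t_j$ and $t_{j+1}$ are $O(1/n)$.

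As coordinates for the flight we use
\[
\rho=\frac{z_{j+1}}h,\qquad\tilde\rho=\frac{L-z_j}h,\qquad\text{where}\quad
h=z_{j+1}-z_j=\frac L{\rho+\tilde\rho-1}.
\]
Time reversal exchanges $\rho$ and $\tilde\rho$. There are exactly $j$ collisions before the flight and $k$ after it when
\[
R_j(z_{j+1})<\rho\le R_{j+1}(z_{j+1}),\qquad
R_k(L-z_j)<\tilde\rho\le R_{k+1}(L-z_j).
\]
These conditions force $(\rho,\tilde\rho)=(j,k)+O(1)$. Every point in that range defines a flight with $z_j,z_{j+1}=L/2+O(1/n)$. By Lemma \ref{curves}, the region therefore agrees with the unit square with lower corner $(R_j(L/2),R_k(L/2))$, except within distance $O(n^{-2})$ of the boundary of the square. At the center of the square, $\rho+\tilde\rho-1=n+2c+O(1/n)$.

It remains to find the density. Let $\tau=t_{j+1}-t_j$. Since $\partial w_j/\partial t_{j+1}=w_{j+1}/\tau$, we have $d\mu=(w_jw_{j+1}/\tau)\,dt_j\,dt_{j+1}$. Along the flight $\cos t=1+O(n^{-2})$. Up to factors $1+O(n^{-2})$, we thus have $w_j=w_{j+1}=\tau/2$, $\tau=h$, and
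\[
d\mu=\frac h4\,dz_j\,dz_{j+1}=\frac{h^4}{4L}\,d\rho\,d\tilde\rho
=\frac{L^3}4\,\frac{d\rho\,d\tilde\rho}{(\rho+\tilde\rho-1)^4}.
\]
The integral over the square equals the value at its center, with relative error $O(n^{-2})$. This proves Eq.~(\ref{law}). Substituting it in Eq.~(\ref{marg}) gives Eq.~(\ref{law2}).
\end{proof}

\section{Scaling invariance and the histogram of a single orbit}
\label{s5}

Let $\Omega$ be an invariant region of finite measure containing all visits with $N\ge2$. A visit drawn from $\mu$ on $\Omega$ has $n\ge2$ collisions with probability
\[
H(n)=m_n/\mu(\Omega).
\]
So the shape of this distribution is exactly independent of $\epsilon$, and only its normalization remains to be found.

By an \emph{invariant spanning curve} we mean the invariant graph of a positive continuous periodic function $u(s)$, along which the next entry time $\bar s+\Lambda/\bar u$ is a continuous increasing function of $s\in\mathbb R$. The scale $V\sim\sqrt\epsilon$ of the first such curve is well known from the standard map approximation \cite{LL,LMS}. We include a short proof.

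\begin{lemma}\label{scale}
There are constants $C_1,C_2>0$ such that, for small $\epsilon$, every invariant spanning curve lies above $u=C_1\epsilon^{-1/2}$ and some such curve lies below $u=C_2\epsilon^{-1/2}$.
\end{lemma}

\begin{proof}
For $u>3$ there is a single collision, at the time $t$ given by $u(t-s)=1+\cos t$. Hence $\bar s=s+O(1/u)$ and $\bar u=u+2\sin s+O(1/u)$, together with all derivatives. Put $u=\kappa\epsilon^{-1/2}+\kappa^2J/2$ with $0\le J\le1$. For fixed $\kappa$, the mapping (\ref{map}) becomes
\[
J\mapsto\bar J=J+4\kappa^{-2}\sin s+O(\sqrt\epsilon),\qquad
s\mapsto s+\mathrm{const}-\bar J+O(\sqrt\epsilon).
\]
It preserves the measure below a closed curve around the cylinder, so each such curve meets its image. Moser's twist theorem \cite{Moser} states that a sufficiently small smooth perturbation of $(s,J)\mapsto(s+\mathrm{const}-J,J)$ with this intersection property has an invariant graph on which it is conjugate to a rotation. The required smallness does not depend on the constant. Taking $\kappa$ large and then $\epsilon$ small gives the upper bound.

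For the lower bound, consider entries with $\pi/2\le s<\pi$. They have one collision, by (ii). As $s$ increases, $\bar u-u=2\sin t$ decreases with nonzero derivative from a value $\delta(u)$ to $0$. Here $\delta=2\cos\sigma$, where $u\sigma=1-\sin\sigma$ and $0<\sigma<\pi/2$, so $\delta$ increases with $u$. If $u\le1$, then $\sigma\ge1/2$ and $u\le2(1-\sin\sigma)\le\delta$. Hence
\begin{equation}
\delta(u)\ge\min(u,1).
\label{kick}
\end{equation}
On an invariant spanning curve, the time between entries varies by at most $2\pi$, and $0\le\bar s-s\le2\pi$. So $1/u$ varies by at most $4\pi/\Lambda$ along the curve. At its point with $s=\pi/2$, Eq.~(\ref{kick}) gives
\[
\frac{4\pi}\Lambda\ge\frac1u-\frac1{u+\delta(u)}\ge\frac1{2(1+u^2)} .
\]
Thus $1/u=O(\sqrt\epsilon)$ at that point, and therefore on the whole curve.
\end{proof}

Take for $\Omega$ the region under the first invariant spanning curve, or under any such curve below $C_2\epsilon^{-1/2}$. Then, for all $n\ge2$,
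\begin{equation}
\frac{H(n)}\epsilon=A_\epsilon\,(W_{n-1}-2W_n+W_{n+1}),\qquad
\frac1{\pi C_2^2}\le A_\epsilon\le\frac1{\pi C_1^2},
\label{collapse}
\end{equation}
with $A_\epsilon$ independent of $n$. This accounts for the rescaling $H\to H/\epsilon$ at the level of the ensemble.

The histograms of Ref.~\cite{LO} come from single orbits. Because of the islands, we cannot assume that the mapping is ergodic. Fix $U\ge3$ and consider the low energy band $B=\{u\le U\}$, which contains all visits with $N\ge2$. For small $\epsilon$, Lemma \ref{scale} and Poincar\'e recurrence show that the first return map to $B$ is defined almost everywhere and preserves $\mu$. Let $f_n^\epsilon(P)$ be the limiting fraction of visits with $N=n$ among the returns to $B$ of the orbit of $P\in B$. It exists almost everywhere by Birkhoff's theorem.

\begin{theorem}\label{orbit}
For each $U\ge3$,
\[
\lim_{\epsilon\to0}\int_B\sum_{n\ge2}\Big|f_n^\epsilon-\frac{m_n}{\mu(B)}\Big|\,d\mu=0 .
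\]
Hence the normalized histogram $f_n^\epsilon/\sum_{j\ge2}f_j^\epsilon$ converges to
\[
\frac{W_{n-1}-2W_n+W_{n+1}}{W_1-W_2},
\]
in the sense that their total variation distance tends to zero in measure on $B$. The same holds for the joint histogram of $(n_1,n_2)$, with the law of Theorem \ref{exact}.
\end{theorem}

\begin{proof}
We compare $T_\epsilon$ with the random phase approximation \cite{LL,KDC}. This is the Markov chain $P_0,P_1,\dots$ that moves from $(s,u)$ to $(\tilde s,\bar u)$, where $\tilde s$ is an independent uniform phase. It preserves $\mu$.

\emph{Step 1: the exit velocity depends on the phase.}
Let $\mathcal R$ be the open set of entries with $|s|<\pi$ whose visit is finite, has no grazing contact, and satisfies $\partial\bar u/\partial s\ne0$. We claim that it has full measure. Use the last collision $(t,w)$ as coordinates. For $N=1$ we have $\bar u-u=2\sin t$ and $\bar u+u=2w$, so $du\wedge d\bar u\ne0$ almost everywhere.

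For $N=k+1\ge2$ we have $\bar u=\sin t+w$, and $u+\bar u$ is twice the sum of the relative speeds of this collision and its $k$ predecessors. These expressions are analytic on the connected set $D_k$. By Eq.~(\ref{Phi}) they extend analytically to $w=0$, $|t|<\pi/2$, with $u+\bar u=2(k+1)w+O(w^2)$. Their Jacobian there is $2(k+1)\cos t\neq0$. So it vanishes only on a null set, which proves the claim.

Let $G$ be the full measure set of $u$ such that $(s,u)\in\mathcal R$ for almost every $s$. For $u\in G$ and uniform $s$, the law of $\bar u$ has a density. The chain therefore stays in the full measure set $\{P\in\mathcal R:\bar u\in G\}$, which we take as its state space. From every starting point, $P_2$ has a density.

\emph{Step 2: the chain is recurrent.}
We use the classical energy argument for reversible chains. Let $f$ be a function of $u$ with values in $[1,2]$ such that the phase average of $f(\bar u)$ is at most $f(u)$. Write $\bar f=f(\bar u)$, and similarly for other functions. Time reversal exchanges $u$ and $\bar u$. Hence, for bounded $g\ge0$ with bounded support,
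\[
\int(\bar f-f)(\bar g-g)\,d\mu=2\int g\,(f-\bar f)\,d\mu\ge0 .
\]
With $g=\chi^2/f$ this can be rearranged as
\[
\int f\bar f\,\Big(\frac{\bar\chi}{\bar f}-\frac\chi f\Big)^2d\mu\le\int(\bar\chi-\chi)^2\,d\mu .
\]
Take $\chi=1$ for $u\le M$, $\chi=2-\log u/\log M$ on $[M,M^2]$, and $\chi=0$ beyond. By (iii), the right side is $O(1/\log M)$. Letting $M\to\infty$ gives $\bar f=f$ almost everywhere. The entries used for Eq.~(\ref{kick}) then show that $f(u')=f(u)$ for almost all pairs with $0<u'-u<\min(u,1)$. So $f$ is constant almost everywhere.

Now let $\mu(E)>0$. Let $e(u)$ be the probability that the chain, started at velocity $u$ with uniform phase, is in $E$ at some time $i\ge0$. The argument applies to $f=1+e$, so $e$ equals a constant $e_0$ almost everywhere. If $b(u)$ is the fraction of phases with $(s,u)\in E$, conditioning on the first phase gives $e_0=b+(1-b)e_0$. Hence $e_0=1$. Since $P_2$ has a density, the chain reaches $E$ almost surely from every starting point, that is, it is Harris recurrent.

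For a Harris recurrent chain, the ratio of the numbers of visits to two sets of finite positive measure converges almost surely to the ratio of their invariant measures \cite[Section 17.3]{MT}. The limiting fraction for the chain is therefore $m_n/\mu(B)$.

\emph{Step 3: the mapping converges to the chain.}
Let $\epsilon_l\to0$, and let $u_l(s)$ converge in $C^1[-\pi,\pi]$ to a constant $u_0\in G$. Take $P=(s,u_l(s))$ with $s$ uniform. We claim that for each fixed $i$, the sequence $(P,T_{\epsilon_l}P,\dots,T_{\epsilon_l}^iP)$ converges in law to $(P_0,\dots,P_i)$ with $P_0=(s,u_0)$. This is clear for $i=0$. Assume it for $i-1$ and all such sequences of graphs.

Up to a set of arbitrarily small length, the circle is a finite union of closed intervals $I$ with $I\times\{u_0\}\subset\mathcal R$. On such an interval, $\bar s$ and $\bar u$ along the graph of $u_l$ converge in $C^1$. The next phase $\hat s=\bar s+\Lambda/\bar u$ therefore satisfies, uniformly on $I$,
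\[
\frac1\Lambda\,\frac{d\hat s}{ds}\longrightarrow-\frac1{\bar u^2}\,\frac{\partial\bar u}{\partial s}(s,u_0),
\]
and the limit is continuous and nonzero. Apart from two end pieces of length $O(1/\Lambda)$, the interval splits into pieces of length $O(1/\Lambda)$ on each of which $\hat s$ goes once around the circle. On each piece, $\hat s$ has uniform density up to a factor $1+o(1)$, and the image of the piece is a graph of slope $O(1/\Lambda)$.

For almost every $s\in I$, the image of the piece containing $s$ thus converges in $C^1$ to the constant $\bar u(s,u_0)\in G$. The induction hypothesis gives the limit law conditioned on that piece. Integrating over $s$ by dominated convergence proves the claim. Finally, take $u_l\equiv u_0$ and integrate over $u_0\le U$. The convergence then holds for $P$ drawn from $\mu$ on $B$.

\emph{Step 4: infinite time averages.}
Let $f^\epsilon_{n,K}$ be the fraction with $N=n$ among the first $K$ points of the orbit in $B$. Its conditional expectation on the invariant sets of the return map is $f_n^\epsilon$. Hence, for every $K$,
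\[
\int_B\Big|f_n^\epsilon-\frac{m_n}{\mu(B)}\Big|\,d\mu\le
\int_B\Big|f_{n,K}^\epsilon-\frac{m_n}{\mu(B)}\Big|\,d\mu .
\]
By Step 2, the chain makes $K$ returns within $i$ steps with probability tending to $1$ as $i\to\infty$. The indicators of $B$ and of $\{N=n\}$ are continuous almost everywhere. By Step 3, as $\epsilon\to0$ the right side therefore tends to the corresponding quantity for the chain. By Step 2, that quantity tends to $0$ as $K\to\infty$.

This proves convergence for each $n$. Since $\int_Bf_n^\epsilon\,d\mu=m_n$, the left side is at most $2m_n$, and we may sum over $n$ by dominated convergence. The same proof applies to the events that fix both $n_1$ and $n_2$.
\end{proof}

\section{Conclusion}
\label{s6}

The statistics of multiple collisions in the bouncing ball model are determined by the actions $W_k$ of the orbits that graze the wall at both ends. These give the distribution of $N$ and the joint distribution of $n_1$ and $n_2$, with no fitted parameter. The exponent estimated in Ref.~\cite{LO} is exactly $-4$, with prefactor $L^3/4$ for $N$ and $L^3/32$ for each direction of rebound. The binomial law is replaced by the constraint $n_1-n_2\in\{0,1,2\}$. For small amplitudes, most low energy orbits reproduce these distributions.

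Two questions about the normalization remain open. We have bounded the factor $A_\epsilon$ in Eq.~(\ref{collapse}), but have not shown that it has a limit. Also, Theorem \ref{orbit} fixes the shape of the histogram of a single orbit, but not the fraction of all its visits that have multiple collisions. To show that this fraction is of order $\epsilon$, as it is for the ensemble, one would need the chaotic sea to fill a fixed proportion of the region below the first invariant spanning curve.

\end{document}
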